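\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}_+}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Long time asymptotics in weak turbulence]{A Short Proof of the Long Time Asymptotics in the Weak Turbulence Theory of the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Escobedo and Vel\'azquez on the isotropic kinetic equation associated with the cubic Schr\"odinger equation: every weak solution of finite mass converges to a Dirac mass, whose position is determined by the support of the initial datum. The proof rests on one dissipation inequality and one Gronwall estimate. The same two estimates yield their refined description of the convergence, condensation in finite time, and explicit initial data for which all solutions pulsate.
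\end{abstract}

\maketitle

\section{Introduction}

Weak turbulence theory replaces a weakly nonlinear wave equation with random data by a kinetic equation for the spectrum of the waves. For the cubic Schr\"odinger equation in three dimensions, the physical theory can be found in \cite{DNPZ} and a rigorous derivation in \cite{DH}. If the spectrum $f$ depends only on the frequency $\w=|k|^2$, the kinetic equation reads
\begin{equation}\label{WT}
\partial_t f_1=\iint \frac{\min_{i}\sqrt{\w_i}}{\sqrt{\w_1}}
\bigl[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\bigr]\,d\w_3\,d\w_4 ,
\end{equation}
where $f_i=f(t,\w_i)$, $\w_1+\w_2=\w_3+\w_4$, and all four frequencies are nonnegative. The natural unknown is the density of particles $g=\sqrt\w f$, which is allowed to be a measure. An atom of $g$ at the origin is called a condensate.

The theory of measure valued solutions of \eqref{WT} is due to Escobedo and Vel\'azquez \cite{EV}. Its central qualitative result, \cite[Theorem 3.2]{EV}, states that a solution of finite mass $m$ converges to $m\delta_{R_*}$. Here $R_*$ is the infimum of the set $A^*$ of frequencies which collisions can produce from the initial support. Our purpose is to simplify the proof of this theorem.

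\subsection{Main results}
We obtain the following. Statements of \cite{EV} are numbered as in its arXiv version.

\smallskip
\textbf{1.} Convergence to $m\delta_{R_*}$ for every weak solution of finite mass, with no assumption on the energy or on the decay of the data (cf.\ Theorem \ref{main}).

\textbf{2.} If $R_*=0$, either a condensate appears in finite time, or the solution looks like a Dirac mass at a decreasing positive frequency, except on a set of times of finite measure (cf.\ Theorem \ref{alt}). This sharpens \cite[Theorem 3.13]{EV}, where the exceptional set has density zero.

\textbf{3.} Condensation in finite time under a logarithmic condition on the initial mass near the origin (cf.\ Theorem \ref{cond}, and \cite[Theorem 3.17]{EV}).

\textbf{4.} Explicit data for which every weak solution pulsates and never condenses (cf.\ Theorem \ref{puls}). This contains \cite[Theorem 4.1]{EV}.

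\smallskip
The proof of point 1 in \cite{EV} treats the cases $R_*=0$ and $R_*>0$ by different arguments. In the second case it first determines the arithmetic structure of $A^*$. It then shows that the solution stays on $A^*$, by means of a hierarchy of test functions and a bootstrap for a system of differential inequalities of unbounded size \cite[Lemmas 3.6 and 3.8]{EV}.

Here one inequality (Proposition \ref{diss}) gives, in both cases, convergence to the Dirac mass at the lowest frequency that the solution ever reaches. The hierarchy is replaced by a single test function, the truncated square root of the distance to $A^*$ (Lemma \ref{conf}), and the structure of $A^*$ is not needed. As far as we know, this test function is new.

\subsection{Relation with earlier work and with the Nordheim equation}
We know of no other proof of the full theorem. Dolce and Grande \cite{DG} corrected the last differential inequality in the original proof and obtained rates, for data of finite energy on $\N$. They quote \cite[Lemmas 3.5 and 3.8]{EV} for the support of the solution. Kierkels and Vel\'azquez \cite{KV} proved convergence to a Dirac mass at the origin for a quadratic equation derived from \eqref{WT}. Other dispersion relations and interaction coefficients are studied in \cite{ST1,ST2,LL2}.

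The right side of \eqref{WT} is the cubic part of the Nordheim operator for bosons, and several of our tools come from that setting. The symmetrization in Lemma \ref{sym} is that of \cite{EVN,Lu2,EV}, and we repeat its short proof. Lower bounds for the cubic term tested against cutoffs $(1-\w/a)_+^p$ are basic in \cite{Lu2,CL}. Proposition \ref{diss} is a bound of this kind, obtained from the classical fact that the triangle function is a convolution square. Summing over scales by the Cauchy--Schwarz inequality is common to these works. In Theorem \ref{cond} we lose a logarithm at each scale and sum it against the square root of the scale, as Luo and Liu do in \cite{LL1}. Finally, Lemma \ref{spread} is a special case of \cite[Lemma 3.5]{EV}, proved with the same idea, and the use of lacunary dyadic data in Section \ref{Spuls} is also taken from \cite{EV}. No result of these papers is assumed below.

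\subsection{Plan of the paper}
Section \ref{Sweak} defines weak solutions and proves the dissipation inequality. Section \ref{Squal} contains points 1--3, and Section \ref{Spuls} point 4. The complete proof of the main theorem consists of Subsections \ref{Sdef}, \ref{Smon} and \ref{Smain}.

\section{Basic properties of weak solutions}\label{Sweak}

\subsection{Definition and test functions}\label{Sdef}
We write $\R=[0,\infty)$, $\N=\{1,2,\dots\}$ and $\la\varphi,\mu\ra=\int\varphi\,d\mu$. The symbol $\rightharpoonup$ denotes convergence against bounded continuous functions. Given $(\w_1,\w_2,\w_3)\in\R^3$, we always put $\w_4=\w_1+\w_2-\w_3$, and we denote by $x\le y\le z$ the numbers $\w_1,\w_2,\w_3$ in increasing order. The collision kernel $\min_i\sqrt{\w_i}/\sqrt{\w_1\w_2\w_3}$ is then
\begin{equation}\label{K}
K=\frac1{\sqrt{yz}}\min\Bigl\{1,\sqrt{\frac{\w_4}{x}}\Bigr\}\quad\text{if } y>0,\ \w_4>0,
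\qquad K=0\quad\text{otherwise},
\end{equation}
where the minimum is $1$ if $x=0$. We set
\[
B_\varphi=\varphi(\w_3)+\varphi(\w_4)-\varphi(\w_1)-\varphi(\w_2),\qquad \Delta_\varphi=KB_\varphi ,
\]
with $\Delta_\varphi=0$ wherever $K=0$.

\begin{definition}\label{def}
A weak solution is a family $(g_t)_{t\ge0}$ of finite nonnegative measures on $\R$, continuous in $t$ when tested against $C_c(\R)$, such that
\begin{equation}\label{weak}
\la\varphi,g_t\ra=\la\varphi,g_0\ra+\int_0^t\iiint_{\R^3}\Delta_\varphi\,dg_s^{\otimes3}\,ds
\end{equation}
for all $t\ge0$ and all $\varphi\in C_c^2(\R)$.
\end{definition}

\begin{remark}
These are the weak solutions with interacting condensate of \cite[Definition 2.2]{EV}. Indeed, by Lemma \ref{bound}, $\Delta_\varphi$ is the continuous extension of the integrand to the boundary of $\R^3$, and time dependent test functions give an equivalent notion by a routine approximation. In \cite[Theorem 3.2]{EV} it is also assumed that $g_t([R/2,R])=O(R^{1+\rho})$ for some $\rho<-1$. We only need the resulting finiteness of the mass.
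\end{remark}

We call $\varphi:\R\to\mathbb R$ \emph{admissible} if it is bounded and, for some $M,\delta>0$, it is affine on $[0,\delta]$ and satisfies $|\varphi(\w)-\varphi(\w')|\le M|\w-\w'|^{1/2}$ on $\R$.

\begin{lemma}\label{bound}
If $\varphi$ is admissible, then $|\Delta_\varphi|\le 3M/\sqrt\delta$. If $\varphi\in C_c^2(\R)$, then $\Delta_\varphi$ is bounded and continuous on $\R^3$.
\end{lemma}

\begin{proof}
Suppose that $K\ne0$. The bracket $B_\varphi$ is the mixed second difference of $\varphi$ at $\w_3$ with steps $\w_1-\w_3$ and $\w_2-\w_3$. Both steps have length at most $z$, and one of them has length at most $y$. Indeed, if $\w_3\in\{x,y\}$ one length is $y-x$, while if $\w_3=z$ one length is $z-y=x-\w_4<y$.

For admissible $\varphi$ it follows that $|B_\varphi|\le2M\sqrt y$, whence $|\Delta_\varphi|\le 2M/\sqrt z$. If $z\le\delta/2$, the four frequencies lie in $[0,\delta]$ and $B_\varphi=0$. This proves the first claim.

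For $\varphi\in C_c^2$ we have $|B_\varphi|\le C\min\{yz,1\}$. Thus $\Delta_\varphi$ is bounded, and it is continuous at the points where $y=0$. On $\{y>0\}$ the kernel is locally bounded, and it is continuous except where $x=\w_4=0$. At those points $\{\w_1,\w_2\}=\{\w_3,\w_4\}$, so $B_\varphi=0$.
\end{proof}

\subsection{Monotonicity and dissipation}\label{Smon}
In \eqref{weak} we may replace $\Delta_\varphi$ by its average $\bar\Delta_\varphi$ over the permutations of $(\w_1,\w_2,\w_3)$. This average vanishes if $y=0$.

\begin{lemma}\label{sym}
If $\varphi$ is convex and $y>0$, then
\[
\bar\Delta_\varphi\ge\frac{\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)}{3\sqrt{yz}}\ge0 .
\]
\end{lemma}

\begin{proof}
We average over the three choices of $\w_3$. For $\w_3=z$ the two steps have the same sign, so $\Delta_\varphi\ge0$ by convexity. For $\w_3=x$ and for $\w_3=y$ we have $\w_4\ge x$, so that $\Delta_\varphi=B_\varphi/\sqrt{yz}$ (both sides vanish if $\w_4=0$). These two brackets add up to the numerator above.
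\end{proof}

\begin{lemma}\label{ext}
Every weak solution satisfies \eqref{weak} for all admissible $\varphi$. In particular, taking $\varphi=1$, its mass $m=g_t(\R)$ is constant.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sym} to $(1-\w/a)_+^3$ and let $a\to\infty$. This shows that the mass is nondecreasing, and hence bounded on bounded time intervals. Given an admissible $\varphi$, extend it affinely to $\w<0$, mollify it at scale $1/n$, and cut it off smoothly on $[n,2n]$. We obtain functions in $C_c^2(\R)$ that converge boundedly to $\varphi$ and, for large $n$, are admissible with common constants. Lemma \ref{bound} and dominated convergence give the result.
\end{proof}

If $m>0$, then $m^{-1}g_{t/m^2}$ is again a weak solution. \emph{From now on we assume that $m=1$, unless $m$ appears in the statement.} For $a>0$ we define
\[
N_a(t)=\int\Bigl(1-\frac\w a\Bigr)_+dg_t\in[0,1].
\]
By Lemmas \ref{sym} and \ref{ext}, $N_a(t)$ is Lipschitz and nondecreasing in $t$. It is also nondecreasing in $a$, and
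\begin{equation}\label{tight}
g_t([0,L])\ge N_L(t)\ge N_L(0),\qquad \lim_{L\to\infty}N_L(0)=1 .
\end{equation}

\begin{proposition}\label{diss}
Let $0<a<L$. For almost every $t$,
\begin{equation}\label{D1}
\frac{d}{dt}\int(a-\w)_+\,dg_t\ge\frac{g_t([a,L])^2}{L^2}\int(a-\w)_+^2\,dg_t .
\end{equation}
Consequently,
\begin{equation}\label{D2}
\int_0^\infty N_a(t)^2\,g_t([a,L])^2\,dt\le \frac{L^2}{a}.
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma \ref{sym} with $\varphi=(a-\w)_+$, and keep only the triples with $x<a\le y\le z\le L$. There $\bar\Delta_\varphi\ge(a-x-(z-y))_+/(3L)$. Any one of the three variables can be the smallest, so the left side of \eqref{D1} is at least
\[
\frac1L\int_{[0,a)}\Bigl(\iint(a-x-|p-q|)_+\,d\nu(p)\,d\nu(q)\Bigr)dg_t(x),
\]
where $\nu$ is the restriction of $g_t$ to $[a,L]$. Let $h=a-x\in(0,a]$. The function $s\mapsto\nu([s,s+h])$ vanishes outside $[0,L]$ and has integral $h\,g_t([a,L])$. By Fubini's theorem and the Cauchy--Schwarz inequality,
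\[
\iint(h-|p-q|)_+\,d\nu(p)\,d\nu(q)=\int_0^L\nu([s,s+h])^2\,ds\ge\frac{h^2g_t([a,L])^2}{L}.
\]
This is \eqref{D1}. Jensen's inequality turns it into $N_a'\ge aL^{-2}N_a^2\,g_t([a,L])^2$, and \eqref{D2} follows because $0\le N_a\le1$.
\end{proof}

\subsection{Global existence}
The next result is used only to know that the solutions of Section \ref{Spuls} exist. The compactness argument is the usual one (cf.\ \cite{Lu1,EV}).

\begin{proposition}\label{exist}
Every probability measure $g_0$ on $\R$ is the initial value of a weak solution.
\end{proposition}

\begin{proof}
For $h\in(0,1)$, let $g_0^h$ be the image of $g_0$ under $\w\mapsto h\lfloor\w/h\rfloor+h$. On $(h\N)^3$ we have $K\le1/h$, and $K\neq0$ implies $\w_4\in h\N$. For measures on $h\N$, \eqref{weak} is therefore an ordinary differential equation in $\ell^1$ with a bounded cubic right side. Its gain term is nonnegative and its loss term is $g$ times a bounded function. So it preserves positivity and mass, and it has a global solution $g^h$.

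By \eqref{tight} the measures $g^h_t$ are tight, uniformly in $h$ and $t$. By Lemma \ref{bound} the functions $t\mapsto\la\varphi,g_t^h\ra$, with $\varphi\in C_c^2$, are Lipschitz uniformly in $h$. The Arzel\`a--Ascoli theorem gives a sequence $h\to0$ and a continuous family $(g_t)$ with $g^h_t\rightharpoonup g_t$ for every $t$. Since $\Delta_\varphi$ is bounded and continuous, \eqref{weak} passes to the limit.
\end{proof}

\section{Qualitative properties of the solutions}\label{Squal}

\subsection{Convergence to a Dirac mass as $t\to\infty$}\label{Smain}

\begin{definition}
Given $A\subset\R$, we set
\[
A_1=A,\qquad A_{n+1}=(A_n+A_n-A_n)\cap(0,\infty),\qquad A^*=\bigcup_{n\ge1}A_n .
\]
\end{definition}

\begin{theorem}[Escobedo--Vel\'azquez]\label{main}
Let $g$ be a weak solution of mass $m>0$. Let $A=\supp g_0$ and $R_*=\inf A^*$. Then $g_t\rightharpoonup m\delta_{R_*}$ as $t\to\infty$.
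\end{theorem}

\begin{remark}\label{closed}
The union includes $A_1$, so $0\in A$ implies $R_*=0$, as in the proof given in \cite{EV}. If $R_*>0$, the sets $A_n$ increase, and therefore $\Lambda=A^*$ satisfies
\begin{equation}\label{stable}
\Lambda+\Lambda-\Lambda\subset\Lambda\cup(-\infty,0].
\end{equation}
\end{remark}

We need two lemmas on the support of $g_t$. The first says that the solution reaches $A^*$, and the second that it does not leave it.

\begin{lemma}\label{spread}
Suppose that every $g_t$ is supported in $[b,\infty)$, with $b>0$. Then $A^*\subset\supp g_t$ for all $t>0$.
\end{lemma}

\begin{proof}
We have $K\le1/b$ on $[b,\infty)^3$. For $0\le\varphi\in C_c^2(\R)$ the two loss terms are thus at most $(2/b)\la\varphi,g_t\ra$, whence
\[
e^{2t/b}\la\varphi,g_t\ra\ge\la\varphi,g_0\ra+\int_0^t\iiint K\varphi(\w_4)\,dg_s^{\otimes3}\,ds .
\]
We prove by induction that $A_n\subset\supp g_t$ for all $t>0$. It is enough to see that the right side is positive whenever $\varphi(w)>0$ at some $w\in A_n$. If $n=1$, the first term is positive. If $n>1$, then $w=p+q-r>0$ with $p,q,r\in A_{n-1}\subset\supp g_s$ for all $s>0$. The function $K\varphi(\w_4)$ is continuous and positive at $(p,q,r)$, so the second term is positive.
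\end{proof}

\begin{lemma}\label{conf}
Let $R>0$, and let $\Lambda\subset[R,\infty)$ be a nonempty set satisfying \eqref{stable}. Define
\[
\psi(\w)=\min\Bigl\{1,\sqrt{2\dist(\w,\Lambda)/R}\Bigr\}.
\]
Then every weak solution satisfies $\la\psi,g_t\ra\le e^{18t/R}\la\psi,g_0\ra$.
\end{lemma}

\begin{proof}
We have $\psi=1$ on $[0,R/2]$, so $\psi$ is admissible with $\delta=R/2$ and $M=\sqrt{2/R}$. By Lemma \ref{ext} and Gronwall's inequality, it suffices to prove that
\begin{equation}\label{point}
\Delta_\psi\le\frac6R\,\Sigma,\qquad\text{where }\Sigma=\psi(\w_1)+\psi(\w_2)+\psi(\w_3).
\end{equation}
If $x\le R/2$, then $\Sigma\ge1$, and \eqref{point} follows from Lemma \ref{bound}.

Suppose now that $x>R/2$ and $\w_4>0$. Then $K\le(2/R)\min\{1,\sqrt{2\w_4/R}\}$ by \eqref{K}. Put $D=\sum_{i\le3}\dist(\w_i,\Lambda)$. By \eqref{stable}, $\w_4$ is at distance at most $D$ from $\Lambda\cup(-\infty,0]$. In other words, $\dist(\w_4,\Lambda)\le D$ or $\w_4\le D$. In both cases
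\[
K\psi(\w_4)\le\frac2R\min\Bigl\{1,\sqrt{2D/R}\Bigr\}\le\frac2R\,\Sigma .
\]
Since also $K\psi(\w_3)\le(2/R)\Sigma$, we obtain \eqref{point}.
\end{proof}

\begin{remark}
The exponent $1/2$ serves two purposes. It gives enough regularity to absorb the singularity of $K$ when two frequencies are small. It also makes $\psi$ large enough near $\Lambda$ to dominate the factor $\sqrt{\w_4}$ in collisions such as $1+1-2=0$, which lead from $\Lambda=\N$ to the origin.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=1$, and let $b$ be the infimum of $\bigcup_{t\ge0}\supp g_t$. We first check that $b=R_*$. The inequality $b\le R_*$ is trivial if $b=0$, and otherwise it follows from Lemma \ref{spread}. The inequality $b\ge R_*$ is trivial if $R_*=0$. If $R_*>0$, we apply Lemma \ref{conf} with $\Lambda=A^*$ and $R=R_*$. As $\la\psi,g_0\ra=0$, every $g_t$ is carried by the closure of $A^*$, and again $b\ge R_*$.

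It remains to show that $g_t\rightharpoonup\delta_b$. Let $b<a<c$. By the definition of $b$, the nondecreasing function $N_a$ is positive from some time on. Hence \eqref{D2} gives $\liminf_{t\to\infty}g_t([a,L])=0$ for each $L>a$. By \eqref{tight}, it follows that $\limsup_{t\to\infty}g_t([0,a))=1$. On the other hand,
\[
\Bigl(1-\frac ac\Bigr)g_t([0,a))\le N_c(t)\le\Bigl(1-\frac bc\Bigr)g_t([b,c]).
\]
Since $N_c$ is monotone, the first inequality yields $\lim_{t\to\infty}N_c(t)\ge1-a/c$. Letting $a\downarrow b$ and using the second inequality, we obtain $g_t([b,c])\to1$. This holds for every $c>b$, and the theorem is proved.
\end{proof}

\begin{corollary}
A stationary weak solution of mass $m>0$ is a Dirac mass. If a weak solution of mass $m>0$ has finite initial energy $\mathcal E=\int\w\,dg_0$, then $\int_{(L,\infty)}\w\,dg_t\to \mathcal E-mR_*$ for every $L>R_*$.
\end{corollary}

\begin{proof}
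The first claim is immediate. For the second we only need conservation of energy. Take $\varphi=\min\{\w,n\}$ in \eqref{weak}. As in the proof of Lemma \ref{bound}, $|B_\varphi|\le2y$, so $|\Delta_\varphi|\le2$, and $\Delta_\varphi=0$ if $z\le n/2$. Now let $n\to\infty$.
\end{proof}

\subsection{A more precise description when $R_*=0$}
We denote by $\mu^{[a]}$ the image of a measure $\mu$ under $\w\mapsto\w/a$.

\begin{theorem}\label{alt}
Suppose that $R_*=0$. The function $t\mapsto g_t(\{0\})$ is nondecreasing, and one of the following holds.

(i) $g_t(\{0\})>0$ for all sufficiently large $t$.

(ii) $g_t(\{0\})=0$ for all $t$. Moreover, there are a set $E\subset\R$ of finite Lebesgue measure and a positive nonincreasing function $\Omega(t)\to0$ such that
\[
g_t^{[\Omega(t)]}\rightharpoonup\delta_1\qquad\text{as }t\to\infty,\ t\notin E .
\]
\end{theorem}

\begin{proof}
The monotonicity follows from $g_t(\{0\})=\lim_{a\to0}N_a(t)$. Assume that (i) fails, so that $g_t(\{0\})=0$ for all $t$. Define
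\[
H(t)=\int_0^1N_a(t)\,g_t([a,2a])\,\frac{da}a .
\]
By \eqref{D2} and Minkowski's inequality, $\|H\|_{L^2(\R)}\le\int_0^12a^{-1/2}da=4$. Choose $T_k$ so that $E_k=\{t\ge T_k:H(t)>1/k\}$ has measure at most $2^{-k}$, and let $E=\bigcup_kE_k$. Then $H(t)\to0$ as $t\to\infty$ outside $E$.

Let $1/2\le\theta<1$ and $0<r\le1$. For $a\ge\theta r$ we have $N_a(t)\ge(1-\theta)g_t([0,\theta^2r])$. Also, each $\w\in[r,1]$ belongs to $[a,2a]$ for all $a\in[\theta\w,\w]$. Therefore
\begin{equation}\label{sep}
H(t)\ge(1-\theta)\log(1/\theta)\;g_t([0,\theta^2r])\;g_t([r,1]).
\end{equation}
Let $\lambda(t)>0$ be a median of $g_t$. By Theorem \ref{main}, $\lambda(t)\to0$ and $g_t((1,\infty))\to0$. Taking $r=\lambda(t)$ and $r=\lambda(t)/\theta^2$ in \eqref{sep}, we see that the mass outside $(\theta^2\lambda(t),\lambda(t)/\theta^2)$ tends to zero as $t\to\infty$ outside $E$. Thus $g_t^{[\lambda(t)]}\rightharpoonup\delta_1$ along these times.

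Finally, set $\Omega(t)=\frac12\inf\{a:N_a(t)\ge1/2\}$. This function is positive and nonincreasing. Outside $E$ we have $N_{\kappa\lambda(t)}(t)\to(1-1/\kappa)_+$ for each $\kappa>0$, so $\Omega(t)/\lambda(t)\to1$. This proves (ii).
\end{proof}

\subsection{Condensation in finite time}

\begin{theorem}\label{cond}
Suppose that, for some $r>0$,
\[
I=\int_0^r\log\Bigl(\frac{e}{N_a(0)}\Bigr)\frac{da}{\sqrt a}<\infty .
\]
Then $g_t(\{0\})>0$ for all $t>(11\,I/N_r(0))^2$.
\end{theorem}

\begin{remark}
Since $N_a(0)\ge\frac12g_0([0,a/2])$, the hypothesis holds if $g_0([0,a])$ is bounded below by a power of $a$ near $a=0$. In particular it holds for every bounded $f_0$ with a positive lower bound near the origin. For such data $f$ cannot remain bounded, which is the phenomenon described in \cite[Theorems 3.18 and 3.19]{EV}.
\end{remark}

\begin{proof}
Fix $a>0$ and $k\in\N$. Put $h=a/k$, $F_c=cN_c$ and $\tau(t)=\int_0^tg_s([2a,4a])^2ds$. We use \eqref{D1} with $L=4a$, together with the inequality $u_+^2\ge4h(u-h)_+$. This gives
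\[
F_c'\ge\frac{\tau'}{4ak}\,F_{c-h}\qquad\text{for }a+h\le c\le2a .
\]
Starting from $F_a(t)\ge F_a(0)$ and integrating $k$ times, we find
\[
2a\ge F_{2a}(t)\ge\frac1{k!}\Bigl(\frac{\tau(t)}{4ak}\Bigr)^kF_a(0)\ge\Bigl(\frac{\tau(t)}{4ak^2}\Bigr)^kaN_a(0).
\]
The choice $k=\lceil\log(2/N_a(0))\rceil$ yields $\tau(t)\le4eak^2$, whence
\[
\bigl\|g_t([2a,4a])\bigr\|_{L^2(dt)}\le7\sqrt a\,\log\bigl(e/N_a(0)\bigr).
\]
Now $(\log2)\,g_t((0,r])\le\int_0^rg_t([2a,4a])\,da/a$. By Minkowski's inequality, it follows that $\|g_t((0,r])\|_{L^2(dt)}\le11\,I$. If $g_T(\{0\})=0$, then $g_t((0,r])\ge N_r(0)$ on $[0,T]$ by \eqref{tight}, and therefore $\sqrt T\,N_r(0)\le11\,I$.
\end{proof}

\section{Pulsating solutions}\label{Spuls}

\subsection{The result}
Let $(\varepsilon_n)_{n\ge0}$ be positive numbers with sum $1$, and put $\sigma_n=\sum_{k>n}\varepsilon_k$. We assume that
\begin{equation}\label{lac}
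\lim_{n\to\infty}\sigma_n\exp\bigl(C4^n\varepsilon_n^{-2}\bigr)=0\qquad\text{for every }C>0 .
\end{equation}
For instance, one can take $\varepsilon_1=1/4$, $\varepsilon_{n+1}=\exp(-\varepsilon_n^{-3})$ for $n\ge1$, and $\varepsilon_0=1-\sigma_0$. Let $\dist_*$ be a metric for the weak topology of measures.

\begin{theorem}\label{puls}
There exist weak solutions with initial value $g_0=\sum_{n\ge0}\varepsilon_n\delta_{2^{-n}}$. Each of them satisfies alternative (ii) of Theorem \ref{alt}, and
\begin{equation}\label{far}
\limsup_{t\to\infty}\ \inf_{a>0}\ \dist_*\bigl(g_t^{[a]},\delta_1\bigr)\ge c_1,
\end{equation}
where $c_1>0$ depends only on the metric.
\end{theorem}

\begin{remark}
By \eqref{tight} these solutions satisfy $g_t((R,\infty))\le1/R$, and by \eqref{near} below $g_t([0,R])=O(R)$ as $R\to0$, locally uniformly in $t$. They thus belong to the weighted class of \cite{EV} with $\rho=-2$.
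\end{remark}

\subsection{Proof of Theorem \ref{puls}}
Existence is given by Proposition \ref{exist}. Let $g$ be any weak solution with this initial value. For $n\ge1$ we put $r=2^{-n}$ and $T_n=2^{n+11}\varepsilon_n^{-2}$.

\emph{Step 1. Up to time $T_n$ the solution stays close to $r\N$.}
Let $\psi_n$ be the function of Lemma \ref{conf} for $\Lambda=r\N$ and $R=r$. Since $\la\psi_n,g_0\ra\le\sigma_n$, that lemma and \eqref{lac} give
\begin{equation}\label{near}
\sup_{t\le T_n}\la\psi_n,g_t\ra\le\sigma_n\exp(18\cdot2^nT_n)=o(2^{-n}).
\end{equation}
We have $\psi_n=1$ on $[0,r/2]$ and $T_n\to\infty$. Hence $g_t(\{0\})=0$ for every $t$. As $R_*=0$, alternative (ii) holds.

\emph{Step 2. Half of the mass moves below $3r/2$ before time $T_n$.}
Let $a=3r/2$. Then $N_a(t)\ge\varepsilon_n/3$, and $g_t([0,4])\ge3/4$ by \eqref{tight}. If we had $g_t([0,a))\le1/2$ for all $t\le T_n$, then \eqref{D2} with $L=4$ would give
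\[
T_n\,\frac{\varepsilon_n^2}{9}\,\frac1{16}\le\frac{16}{a},\qquad\text{that is,}\qquad T_n\le1536\cdot2^n\varepsilon_n^{-2},
\]
which is false.

Fix a continuous $\chi:\R\to[0,1]$ equal to $1$ on $[0,3/2]$ and to $0$ on $[7/4,\infty)$. The continuous function $t\mapsto\la\chi,g_t^{[r]}\ra$ starts at $\varepsilon_n+\sigma_n$ and exceeds $1/2$ somewhere in $[0,T_n]$. So for large $n$ it equals $1/2$ at some time $t_n\le T_n$. Moreover $t_n\to\infty$. Indeed, $N_{4r}(t_n)\ge1/4$, whereas $N_{4r}(T)\to g_T(\{0\})=0$ for each fixed $T$.

\emph{Step 3. At time $t_n$ the mass is split in two.}
Let $\mu_n=g_{t_n}^{[r]}$, $J_1=[0.9,1.1]$ and $J_2=[1.9,\infty)$. By \eqref{near}, $\mu_n(J_1\cup J_2)\to1$. Since $\la\chi,\mu_n\ra=1/2$, both $\mu_n(J_1)$ and $\mu_n(J_2)$ tend to $1/2$. No interval $(3a/4,5a/4)$ meets both $J_1$ and $J_2$, because $5/3<19/11$. Therefore, for large $n$, none of the measures $g_{t_n}^{[a]}$, $a>0$, belongs to the set
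\[
\{\mu:\ \mu((3/4,5/4))>3/4\}.
\]
This set is a weak neighbourhood of $\delta_1$, so it contains a ball of some radius $c_1>0$ around $\delta_1$. This proves \eqref{far}. \qed

\section{Open problems}
\begin{itemize}
\item There is a gap between the condition of Theorem \ref{cond} and \eqref{lac}. Which initial data condense in finite time?
\item It is asked in \cite{EV} whether \eqref{far} holds for every solution in case (ii) of Theorem \ref{alt}. Our argument uses the lattices $2^{-n}\N$ and does not decide this.
\end{itemize}

\end{document}
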